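# A short proof of the $L^p$ bounds for bilinear rough singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the bilinear singular integral with a rough kernel $\Omega\in L^q(\mathbb S^{2d-1})$, $q>1$, is bounded in the optimal open range of exponents, in every dimension. Decay in the frequency parameter comes from the inequalities of Hölder and Young, the scales are summed by maximal functions, and the full range follows by convexity. Apart from interpolation, only classical linear results are quoted. The same estimate controls the maximal truncations, including the case of planar kernels supported away from the diagonal.

## 1. Introduction

Calderón and Zygmund [CZ] showed that a homogeneous singular integral is bounded on $L^p$, $1<p<\infty$, without any smoothness of its kernel on the sphere. Duoandikoetxea and Rubio de Francia [DR] later found a method with only two inputs: Fourier decay of one dyadic piece of the kernel, and a vector-valued inequality for the absolute values of the pieces. Our purpose is to give a proof of comparable simplicity in the bilinear setting.

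Let $\Omega\in L^1(\mathbb S^{2d-1})$ have mean zero with respect to surface measure $\sigma$. For Schwartz functions $f_1,f_2$ on $\mathbb R^d$, put
$$T_\Omega(f_1,f_2)(x)=\mathrm{p.v.}\int_{\mathbb R^{2d}}\frac{\Omega(y/|y|)}{|y|^{2d}}f_1(x-y_1)f_2(x-y_2)\,dy,\qquad y=(y_1,y_2).$$
The relevant set of exponents is
$$\mathcal H^q=\Big\{(p_1,p_2,p):\ 1<p_1,p_2<\infty,\ \ \frac1p=\frac1{p_1}+\frac1{p_2}<2-\frac1q\Big\}.$$

Grafakos, He and Honzík [GHH] used wavelets to prove boundedness in $\mathcal H^\infty$ for bounded $\Omega$. The case $q>4/3$ was treated by Grafakos, He and Slavíková [GHS] and by He and Park [HP]. Dosidis and Slavíková [DS] obtained the range $\mathcal H^q$ for all $q>1$ and showed that it is sharp. Their proof adds shifted square functions to the earlier wavelet and Calderón–Zygmund estimates. Bhojak and Shrivastava [BS] gave a second proof, with local Fourier series in place of wavelets.

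Recent work has concentrated on limiting cases. For $\Omega\in L\log L$, boundedness was proved by Dan and Xue [DX] when $d=1$ and $p>1$, and by Cen [C1] and Zeng [Z] in all dimensions when $p\ge1$. Weak type bounds on the boundary of $\mathcal H^q$ for $d\geq2$ appear in [C2], and sparse bounds in [CDY].

## 2. Main results and methodology

Our main goal is a simpler proof of the following theorem of [DS], which is Theorem 2.1 in [BS].

**Theorem 2.1.** *Suppose that $d\ge1$, $1<q\le\infty$, and $\Omega\in L^q(\mathbb S^{2d-1})$ has mean zero. For every $(p_1,p_2,p)\in\mathcal H^q$,*
$$\|T_\Omega(f_1,f_2)\|_p\lesssim\|\Omega\|_q\|f_1\|_{p_1}\|f_2\|_{p_2}.\tag{2.1}$$

Implicit constants depend only on the dimension, the exponents and the fixed cutoff functions.

Choose $\beta\in C_c^\infty((\frac12,2))$ with $\beta\ge0$ and $\sum_{n\in\mathbb Z}\beta(2^nt)=1$ for $t>0$. Let $T^n_\Omega$ be the operator with kernel $K^n(y)=\Omega(y/|y|)|y|^{-2d}\beta(2^n|y|)$. In polar coordinates,
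$$T^n_\Omega(u_1,u_2)(x)=\int_{\mathbb S^{2d-1}}\Omega(\theta)\int_{1/2}^2u_1(x-2^{-n}r\theta_1)\,u_2(x-2^{-n}r\theta_2)\,\beta(r)\frac{dr}r\,d\sigma(\theta).\tag{2.2}$$
This makes sense whether or not $\Omega$ has mean zero. All the decay at high frequencies comes from the next estimate.

**Theorem 2.2.** *Let $\Omega\in L^\infty(\mathbb S^{2d-1})$ and $\lambda\ge1$, and let $(s_1,s_2,s_3)$ be a permutation of $(2,2,\infty)$. If $u_1,u_2,u_3$ are Schwartz functions and one of $\widehat{u_1},\widehat{u_2}$ vanishes on $\{|\xi|<\lambda\}$, then*
$$\Big|\int T^0_\Omega(u_1,u_2)\,u_3\Big|\lesssim\lambda^{-1/2}\|\Omega\|_\infty\prod_{l=1}^3\|u_l\|_{s_l}.$$

We use a paraproduct decomposition, as in [BS], but each of the four main parts of that proof is replaced by an elementary argument.

| Step | In [BS] | Here |
|---|---|---|
| Frequency decay | commutators, local Fourier series, level sets, a counting lemma | an exact localization, then Hölder and Young |
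| $\Omega\in L^1$, $p>1$ | shifted square functions | the one-dimensional maximal theorem |
| $p<1$ | Calderón–Zygmund decompositions, weak type endpoints | a pointwise bound for bounded $\Omega$, and convexity |
| Low frequencies | the Coifman–Meyer theorem | the mean value theorem |

Several ingredients have precedents. The role of the $L^4$ norm of a bilinear symbol is known from [GHS], Slavíková [S], and Kato, Miyachi and Tomita [KMT]. The counting lemma of [BS] is a discrete relative of (5.1) below, and our localization is in the spirit of the amalgam space arguments of [KMT]. Cen [C1] also proves a local Fourier decay estimate. We have not compared its proof with ours, and we claim no priority for Theorem 2.2.

The case $s=1$ of Lemma 4.2 is in [Z, Lemma 2.3], and [C1] uses an estimate of the same kind. We prove a symmetric version that needs no case distinction between exponents and covers all three paraproducts. Lemma 4.1(b) also appears in [Z], which takes its decay estimate from the wavelet-based theorem of [GHS]. Interpolating a bound for $\Omega\in L^1$ against decay for better kernels is the scheme of [DS], and $\Omega$ is used as an interpolation variable in, for instance, [HLS].

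Our contribution is the resulting short and complete proof in all of $\mathcal H^q$. It occupies Sections 4–6.

The method also reaches the maximal operators. Let $T^*_\Omega(f_1,f_2)$ be the supremum over $\epsilon>0$ of the modulus of the defining integral restricted to $|y|>\epsilon$, and let
$$M_\Omega(f_1,f_2)(x)=\sup_{R>0}R^{-2d}\int_{|y|\le R}\big|\Omega(y/|y|)f_1(x-y_1)f_2(x-y_2)\big|\,dy.$$

**Theorem 2.3.** *Let $1<q\le\infty$ and $\Omega\in L^q(\mathbb S^{2d-1})$. Assume either*

*(a) $(p_1,p_2,p)\in\mathcal H^q$, or*

*(b) $d=1$, $\Omega$ vanishes where $|\theta_1-\theta_2|<\frac12$, and $(p_1,p_2,p)\in\mathcal H^\infty$.*

*Then $M_\Omega$ obeys the bound (2.1). If $\Omega$ has mean zero, so do $T^*_\Omega$ and $T_\Omega$.*

For $T^*_\Omega$, case (a) is due to Park [P]. Case (b) is due to [HLS] for $T_\Omega$ and to [BS] for the maximal operators. The proof is in Section 7, which is not needed for Theorem 2.1.

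## 3. Notation and toolbox

The *spectrum* of a function is the support of its Fourier transform. We write $M$ for the Hardy–Littlewood maximal operator, and
$$M_au(x)=\sup_{R>0}\frac1R\int_0^R|u(x-ta)|\,dt,\qquad a\in\mathbb R^d.$$
By the one-dimensional maximal theorem and Fubini's theorem, $M_a$ is bounded on $L^r$ for $r>1$, uniformly in $a$.

Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $\{|\xi|\le1\}$ and spectrum in $\{|\xi|\le2\}$. Let $S_j$ be the multiplier with symbol $\widehat\phi(2^{-j}\xi)$, and let $\Delta_j=S_j-S_{j-1}$. Then $\Delta_jf$ has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. The rapid decay of $\phi$ and $\nabla\phi$ gives
$$|S_ju(x-h)|+2^{-j}|\nabla S_ju(x-h)|\lesssim Mu(x)\qquad\text{for }|h|\le2^{4-j}.\tag{3.1}$$

We quote three standard results. The first consists of the Fefferman–Stein and Littlewood–Paley inequalities.

**Theorem 3.1** ([G1, Theorems 5.6.6 and 6.1.2]). *For $1<r<\infty$ and $s\in\{2,\infty\}$,*
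$$\|(Mu_n)\|_{L^r(\ell^s)}\lesssim\|(u_n)\|_{L^r(\ell^s)},\qquad\|(\Delta_jf)\|_{L^r(\ell^2)}\lesssim\|f\|_r.$$

**Theorem 3.2.** *Let $0<p<\infty$. If $F=\sum_jF_j$ is a finite sum of Schwartz functions and $F_j$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+4}\}$, then*
$$\|F\|_p\le\big\|\sup_N|S_NF|\big\|_p\lesssim\|(F_j)\|_{L^p(\ell^2)}.$$

This is a form of the Littlewood–Paley characterization of $H^p$; see [G2, Section 2.2]. Theorem 2.1 needs only the inequality between the outer terms, which is [G2, Lemma 7.5.2(b)].

**Theorem 3.3** (multilinear Riesz–Thorin theorem; see [COY, Theorem 3.1]). *Let $\mathcal T$ be an $m$-linear map from simple functions to measurable functions. For $0<r_0<\infty$ and $1\le r_1,\dots,r_m\le\infty$, let $C(P)$, where $P=(1/r_0,\dots,1/r_m)$, be its norm from $L^{r_1}\times\dots\times L^{r_m}$ to $L^{r_0}$. If $C(P_0)$ and $C(P_1)$ are finite, then*
$$C\big((1-t)P_0+tP_1\big)\le C(P_0)^{1-t}C(P_1)^t,\qquad0<t<1.$$

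The same holds with target $L^{r_0}(\ell^s)$ for a fixed $s\in\{1,2\}$. To see this, restrict to finitely many indices and apply the theorem to $\sum_n\varepsilon_n(x)\mathcal T_n$, where $\varepsilon$ is any measurable function with $\|\varepsilon(x)\|_{\ell^{s'}}\le1$.

From now on, $(s_1,s_2,s_3)$ denotes a permutation of $(2,2,\infty)$, and
$$\frac1s=\frac1{s_1}+\frac1{s_2}=1-\frac1{s_3}.$$
For sequences $u_l=(u_{l,n})_n$ and $(p_1,p_2,p)\in\mathcal H^\infty$, Hölder's inequality and Theorem 3.1 give
$$\|(Mu_{1,n}\,Mu_{2,n})\|_{L^p(\ell^s)}\lesssim\|u_1\|_{L^{p_1}(\ell^{s_1})}\|u_2\|_{L^{p_2}(\ell^{s_2})}.\tag{3.2}$$

## 4. Estimates for the dyadic pieces

**Lemma 4.1.** *Let $u_1,u_2$ be Schwartz functions.*

*(a) We have $|T^n_\Omega(u_1,u_2)|\lesssim\|\Omega\|_\infty\,Mu_1\,Mu_2$.*

*(b) If $\Omega$ has mean zero, $k\le0$, and $u_1,u_2$ have spectra in $\{|\xi|\le2^{n+k+3}\}$, then*
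$$|T^n_\Omega(u_1,u_2)|\lesssim2^k\|\Omega\|_1\,Mu_1\,Mu_2.$$

*Proof.* Part (a) holds because $|K^n|\lesssim\|\Omega\|_\infty2^{2dn}$ and $K^n$ is supported in $\{|y|\le2^{1-n}\}$.

In (b) we have $u_l=S_{n+k+3}u_l$. By (3.1) and the mean value theorem, for $|y|\le2^{1-n}$,
$$|u_1(x-y_1)u_2(x-y_2)-u_1(x)u_2(x)|\lesssim2^kMu_1(x)Mu_2(x).$$
Now use $\int K^n=0$ and $\|K^n\|_1\lesssim\|\Omega\|_1$. ∎

**Lemma 4.2.** *If $1<p_1,p_2,p<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$, then*
$$\big\|\big(T^n_\Omega(u_{1,n},u_{2,n})\big)\big\|_{L^p(\ell^s)}\lesssim\|\Omega\|_1\|u_1\|_{L^{p_1}(\ell^{s_1})}\|u_2\|_{L^{p_2}(\ell^{s_2})}.$$

*Proof.* Put $p_3=p'$ and pair with a sequence $u_3\in L^{p_3}(\ell^{s_3})$. Let $U_l(x)=\|u_l(x)\|_{\ell^{s_l}}$, and normalize so that $\|U_l\|_{p_l}=1$. By (2.2), it suffices to prove that
$$\sum_n\int_{\mathbb R^d}\int_0^2\prod_{l=1}^3|u_{l,n}(x-2^{-n}r\theta_l)|\,dr\,dx\lesssim1\tag{4.1}$$
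uniformly in $\theta_1,\theta_2,\theta_3\in\mathbb R^d$. This assertion is symmetric in the three indices, so we may assume $s_3=\infty$.

Write $|u_{l,n}|=a_{l,n}U_l$, where $\sum_na_{1,n}^2\le1$, $\sum_na_{2,n}^2\le1$ and $a_{3,n}\le1$. At any three points,
$$a_{1,n}(x_1)\,a_{2,n}(x_2)\,a_{3,n}(x_3)\le a_{1,n}(x_1)^2+a_{2,n}(x_2)^2.$$
By symmetry we need only treat the first term on the right.

For $l=2,3$ set $V_l=U_l^{p_l/p_1'}$, so that $\|V_l\|_{p_1'}=1$. Since $p_1'/p_2+p_1'/p_3=1$, we have $U_2(x_2)U_3(x_3)\le V_2(x_2)+V_3(x_3)$. After translating $x$ by $2^{-n}r\theta_1$, the contribution to (4.1) is therefore at most
$$\sum_{l=2}^3\int U_1(x)\sum_na_{1,n}(x)^2\int_0^2V_l\big(x-2^{-n}r(\theta_l-\theta_1)\big)\,dr\,dx\le2\sum_{l=2}^3\int U_1\,M_{\theta_l-\theta_1}V_l.$$
This is $\lesssim1$, by Hölder's inequality and the boundedness of $M_a$ on $L^{p_1'}$. ∎

## 5. Proof of Theorem 2.2

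### 5.1. An inequality for three $L^2$ functions

For $L\in L^1(\mathbb R^{2d})$ and Schwartz functions $v_l$, Fourier inversion gives
$$\Lambda_L(v_1,v_2,v_3):=\iint L(y)v_1(x-y_1)v_2(x-y_2)v_3(x)\,dy\,dx=\int\widehat L(\xi)\,\widehat{v_1}(\xi_1)\widehat{v_2}(\xi_2)\widehat{v_3}(-\xi_1-\xi_2)\,d\xi.$$
Put $g_l=|\widehat{v_l}|^{4/3}$. By Young's inequality $L^{3/2}*L^{3/2}\subset L^3$ and Plancherel's theorem,
$$g_1*g_2*g_3(0)\le\prod_l\|g_l\|_{3/2}=\prod_l\|v_l\|_2^{4/3}.$$
Suppose that $\widehat{v_1}$ or $\widehat{v_2}$ vanishes on the ball of radius $\lambda/2$ about the origin. Hölder's inequality with exponents $4$ and $4/3$ then gives
$$|\Lambda_L(v_1,v_2,v_3)|\le\|\widehat L\|_{L^4(|\xi|\ge\lambda/2)}\prod_l\|v_l\|_2.\tag{5.1}$$

### 5.2. Localization in space

Fix a strictly positive Schwartz function $\eta$ with spectrum in $\{|\xi|\le\frac12\}$. For example, convolve a Gaussian with $|\chi|^2$, where $0\ne\widehat\chi\in C_c^\infty(B(0,\frac14))$. Put $\eta_z=\eta(\cdot-z)$. The function
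$$w(y)=\int_{\mathbb R^d}\eta_z(x-y_1)\,\eta_z(x-y_2)\,\eta_z(x)\,dz$$
is smooth, strictly positive and independent of $x$. With $L=K^0/w$, Fubini's theorem gives the identity
$$\Lambda_{K^0}(u_1,u_2,u_3)=\int_{\mathbb R^d}\Lambda_L(\eta_zu_1,\eta_zu_2,\eta_zu_3)\,dz.$$

Multiplication by $\eta_z$ enlarges a spectrum by at most $\frac12\le\frac\lambda2$, so (5.1) applies to the integrand. For both $s_l=2$ and $s_l=\infty$, the function $z\mapsto\|\eta_zu_l\|_2$ has $L^{s_l}$ norm at most $\|\eta\|_2\|u_l\|_{s_l}$. Hölder's inequality in $z$ yields
$$|\Lambda_{K^0}(u_1,u_2,u_3)|\lesssim\|\widehat L\|_{L^4(|\xi|\ge\lambda/2)}\prod_l\|u_l\|_{s_l}.\tag{5.2}$$

### 5.3. Decay of the symbol

In polar coordinates,
$$\widehat L(\xi)=\int_{\mathbb S^{2d-1}}\Omega(\theta)\int_{1/2}^2\frac{\beta(r)}{r\,w(r\theta)}\,e^{-2\pi ir\theta\cdot\xi}\,dr\,d\sigma(\theta).$$
Integrate by parts twice in $r$, and use $\sigma\{\theta:|\theta\cdot\xi|\le t\}\lesssim t/|\xi|$. This gives
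$$|\widehat L(\xi)|\lesssim\|\Omega\|_\infty\int_{\mathbb S^{2d-1}}\frac{d\sigma(\theta)}{(1+|\theta\cdot\xi|)^2}\lesssim\frac{\|\Omega\|_\infty}{|\xi|}.$$
Also $\|\widehat L\|_2=\|L\|_2\lesssim\|\Omega\|_\infty$. Hence
$$\int_{|\xi|\ge\lambda/2}|\widehat L|^4\lesssim\lambda^{-2}\|\Omega\|_\infty^2\|\widehat L\|_2^2\lesssim\lambda^{-2}\|\Omega\|_\infty^4.$$
Inserting this in (5.2) proves the theorem. ∎

## 6. Proof of Theorem 2.1

### 6.1. The decomposition

To each type $I\in\{HL,HH,LH\}$ we attach two families of operators and three exponents.

| $I$ | $A_j$ | $B_j$ | $(s_1,s_2,s)$ |
|---|---|---|---|
| $HL$ | $\Delta_j$ | $S_{j-3}$ | $(2,\infty,2)$ |
| $HH$ | $\Delta_j$ | $S_{j+2}-S_{j-3}$ | $(2,2,1)$ |
| $LH$ | $S_{j-1}$ | $\Delta_{j+2}$ | $(\infty,2,2)$ |

The three products $A_j\otimes B_j$ add up to
$$S_j\otimes S_{j+2}-S_{j-1}\otimes S_{j+1}.\tag{6.1}$$
By Theorem 3.1 and (3.1),
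$$\|(A_jf_1)\|_{L^{p_1}(\ell^{s_1})}\lesssim\|f_1\|_{p_1},\qquad\|(B_jf_2)\|_{L^{p_2}(\ell^{s_2})}\lesssim\|f_2\|_{p_2}\tag{6.2}$$
when $1<p_l<\infty$, and also when $p_l=s_l=\infty$.

Let $f_1,f_2$ be bounded measurable functions of rapid decay, so that $A_jf_1$ and $B_jf_2$ are Schwartz functions. Define
$$F^I_{k,n}=T^n_\Omega(A_{n+k}f_1,B_{n+k}f_2),\qquad F^I_k=(F^I_{k,n})_{n\in\mathbb Z}.$$

**Proposition 6.1.** *Let $1<q\le\infty$ and $(p_1,p_2,p)\in\mathcal H^q$. There is $c>0$ such that, for each type $I$,*
$$\|F^I_k\|_{L^p(\ell^s)}\lesssim2^{-c|k|}\|\Omega\|_q\|f_1\|_{p_1}\|f_2\|_{p_2}.\tag{6.3}$$
*This holds for all $k\ge1$, and also for $k\le0$ if $\Omega$ has mean zero.*

### 6.2. Proof of Proposition 6.1

**Low frequencies.** For $k\le0$, combine Lemma 4.1(b), (3.2) and (6.2). This gives (6.3) with $c=1$, in the whole range $\mathcal H^\infty$.

**High frequencies.** Fix $I$ and let $k\ge1$. For $(\tau,a_1,a_2)=(1/q,1/p_1,1/p_2)\in[0,1]^3$ with $1/p=a_1+a_2>0$, let $C_k(\tau,a_1,a_2)$ be the norm of the trilinear map
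$$(\Omega,f_1,f_2)\mapsto F^I_k,\qquad L^q\times L^{p_1}\times L^{p_2}\to L^p(\ell^s).$$
No cancellation is imposed on $\Omega$ here. Each value $F^I_{k,n}(x)$ depends continuously on the inputs in these norms. By Fatou's lemma, $C_k$ can therefore be computed on simple functions of bounded support, and Theorem 3.3 shows that $C_k$ is log-convex.

We have three bounds:

1. $C_k(0,a_1,a_2)\lesssim1$ if $0<a_1,a_2<1$, by Lemma 4.1(a), (3.2) and (6.2).
2. $C_k(1,a_1,a_2)\lesssim1$ if $a_1,a_2>0$ and $a_1+a_2<1$, by Lemma 4.2 and (6.2).
3. $C_k(P_0)\lesssim2^{-k/2}$ at the point $P_0=(0,1/s_1,1/s_2)$.

For the third, note that one of $A_{n+k}f_1$ and $B_{n+k}f_2$ has spectrum in $\{|\xi|\ge2^{n+k-1}\}$. After rescaling by $2^n$, Theorem 2.2 with $\lambda=2^{k-1}$ and duality give
$$\|F^I_{k,n}\|_s\lesssim2^{-k/2}\|\Omega\|_\infty\|A_{n+k}f_1\|_{s_1}\|B_{n+k}f_2\|_{s_2}.$$
Take the $\ell^s$ norm in $n$, and apply Hölder's inequality and (6.2) with $p_l=s_l$.

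The exponents in the proposition form the set
$$\mathcal U=\{(\tau,a_1,a_2)\in[0,1)\times(0,1)^2:\ \tau+a_1+a_2<2\}.$$
We first show that $C_k(P)\lesssim1$ at each point $P=(\tau,a_1,a_2)$ of $\mathcal U$. For $\tau=0$ this is bound 1. For $\tau>0$, the numbers $m_l=\max(0,a_l+\tau-1)$ satisfy $m_l<a_l$ and $m_1+m_2<\tau$. Choose $b_l\in(m_l,a_l)$ with $b_1+b_2<\tau$. Then
$$P=(1-\tau)\Big(0,\frac{a_1-b_1}{1-\tau},\frac{a_2-b_2}{1-\tau}\Big)+\tau\Big(1,\frac{b_1}\tau,\frac{b_2}\tau\Big).$$
The two points on the right are covered by bounds 1 and 2 respectively, so $C_k(P)\lesssim1$.

Finally, given $P\in\mathcal U$, the point $P_1=P+\epsilon(P-P_0)$ lies in $\mathcal U$ for small $\epsilon>0$. Hence
$$C_k(P)\le C_k(P_1)^{\frac1{1+\epsilon}}\,C_k(P_0)^{\frac\epsilon{1+\epsilon}}\lesssim2^{-\frac{\epsilon k}{2(1+\epsilon)}}.\qquad∎$$

### 6.3. Summation

Let $f_1,f_2$ be Schwartz functions and let $\Omega$ have mean zero. We have $S_jf_l\to f_l$ as $j\to\infty$ and $S_jf_l\to0$ as $j\to-\infty$, both uniformly. Telescoping (6.1) gives the pointwise identity
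$$\sum_{|n|\le N}T^n_\Omega(f_1,f_2)=\sum_{k\in\mathbb Z}\sum_I\sum_{|n|\le N}F^I_{k,n}.$$
Moreover,
$$\Big\|\sum_{|n|\le N}F^I_{k,n}\Big\|_p\lesssim\|F^I_k\|_{L^p(\ell^s)}.\tag{6.4}$$
For $I=HH$ this is trivial, since $s=1$. For the other two types it is Theorem 3.2. Indeed, the spectrum of $F^I_{k,n}$ lies in the sum of the spectra of its two inputs, and hence in $\{2^{n+k-2}\le|\xi|\le2^{n+k+4}\}$.

Since $\|\cdot\|_p^{\min(p,1)}$ is subadditive, we can sum (6.3) over $k$. This gives
$$\Big\|\sum_{|n|\le N}T^n_\Omega(f_1,f_2)\Big\|_p\lesssim\|\Omega\|_q\|f_1\|_{p_1}\|f_2\|_{p_2}$$
uniformly in $N$. These sums converge pointwise to $T_\Omega(f_1,f_2)$. To see this, use the mean zero condition to subtract $f_1(x)f_2(x)\mathbf 1_{|y|\le1}$ from $f_1(x-y_1)f_2(x-y_2)$, and apply dominated convergence. Fatou's lemma completes the proof of Theorem 2.1. ∎

## 7. Proof of Theorem 2.3

**Proposition 6.1 in case (b).** The range $k\le0$ has already been covered. For $k\ge1$ it suffices to prove (6.3) throughout $\mathcal H^\infty$ with $k^2$ in place of $2^{-ck}$. Since that range is open, interpolation with the decay at $(4,4,2)$, for fixed $\Omega$, then restores exponential decay. By Lemma 4.2 we may assume $p\le1$.

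Let $E_n$ denote averaging over dyadic intervals of length $2^{-n}$. On the support of $\Omega$, the map
$$(x,r)\mapsto(x-2^{-n}r\theta_1,\ x-2^{-n}r\theta_2)$$
has Jacobian of modulus at least $2^{-n-1}$. Changing variables in (2.2) gives
$$E_n|T^n_\Omega(u_1,u_2)|\lesssim\|\Omega\|_1Mu_1\,Mu_2.$$
We now use the classical inequality $\|\sum_nh_n\|_p\lesssim\|\sum_nE_nh_n\|_p$, valid for $h_n\ge0$ and $0<p\le1$ [B, Theorem 20.1]. (For a finite sum, apply it on each dyadic interval of the largest length that occurs.) Together with (3.2), it yields
$$\Big\|\sum_n|T^n_\Omega(u_{1,n},u_{2,n})|\Big\|_p\lesssim\|\Omega\|_1\|u_1\|_{L^{p_1}(\ell^2)}\|u_2\|_{L^{p_2}(\ell^2)}.\tag{7.1}$$
This settles $I=HH$.

For $I=HL$, write $S_{n+k-3}=S_{n-3}+\sum_{m=1}^k\Delta_{n+m-3}$. The $k$ terms of the sum are controlled by (7.1), at a total cost $k^{1/p}\le k^2$. On the line we have $M_au\lesssim Mu$ for $a\ne0$. So (2.2) and (3.1) bound the remaining term by
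$$|T^n_\Omega(\Delta_{n+k}f_1,S_{n-3}f_2)|\lesssim\|\Omega\|_1\,M(\Delta_{n+k}f_1)\,Mf_2,$$
and (3.2) applies. For $I=LH$, argue in the same way with $S_{n+k-1}=S_{n-1}+\sum_{m=1}^k\Delta_{n+m-1}$. Thus (6.3) holds in both cases of the theorem.

**Estimate for $M_\Omega$.** Put $g_l=|f_l|$. Splitting a ball into dyadic annuli gives $M_\Omega(f_1,f_2)\lesssim\sup_nT^n_{|\Omega|}(g_1,g_2)$. Form the functions $F^I_{k,n}$ from $|\Omega|,g_1,g_2$. By (6.1),
$$T^n_{|\Omega|}(g_1,g_2)=T^n_{|\Omega|}(S_ng_1,S_{n+2}g_2)+\sum_{k\ge1}\sum_IF^I_{k,n}.$$
The first term is $O(\|\Omega\|_1Mg_1Mg_2)$ by (3.1). For the others, use $\sup_n|F^I_{k,n}|\le\|F^I_k\|_{\ell^s}$ and sum (6.3), which needs no cancellation when $k\ge1$.

**Estimate for $T^*_\Omega$.** If $2^{-N-1}<\epsilon\le2^{-N}$, the cutoffs $\mathbf 1_{|y|>\epsilon}$ and $\sum_{n\le N}\beta(2^n|y|)$ differ only where $2^{-N-1}\le|y|\le2^{-N}$. Therefore
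$$|T_\Omega(f_1,f_2)|\le T^*_\Omega(f_1,f_2)\lesssim M_\Omega(f_1,f_2)+\sup_N\Big|\sum_{n\le N}T^n_\Omega(f_1,f_2)\Big|.$$
To repeat Section 6.3 for the last term, we need (6.4) with the supremum of the partial sums on the left. This is trivial for $s=1$.

For $s=2$, take $F_j$ as in Theorem 3.2 and split the indices into residue classes modulo $8$. If $F$ is the sum over one class and $N$ lies in that class, then the sum over the indices $j\le N$ of the class equals $S_{N+4}F$. Theorem 3.2 therefore gives the required bound. Summation in $k$ and Fatou's lemma finish the proof. ∎
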